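\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{|\langle #1,#2\rangle|}

\begin{document}

\title{Precise moderate deviations for products of random matrices\\ without exponential moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_n$ be a product of i.i.d.\ invertible $d\times d$ matrices with a strongly irreducible and proximal law, having a logarithmic moment of order $p>2$. We prove a Cram\'er type expansion, with a target function, for the norm cocycle and for the operator norm of $G_n$. Its remainder is an explicit functional of Lindeberg type. For the upper tail this functional also bounds the error from below. This gives a necessary and sufficient condition for the expansion at any prescribed level $y=o(n^{1/2-1/q})$, $2<q<p$, and the optimal zones under polynomial and stretched exponential moments. The lower tail of the operator norm needs no such condition: in $SL(d,\R)$, a moment of order $p>3$ gives the expansion in the whole range $y=o(\sqrt n)$. The proofs rest on an exact renewal factorisation of $G_n$ obtained by pivoting.
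\end{abstract}

\section{Introduction}
\subsection{Background and objectives}

Let $d\ge2$, let $(g_n)_{n\ge1}$ be i.i.d.\ with law $\mu$ on $GL(d,\R)$, and put $G_n=g_n\cdots g_1$. A line $x=\R v$ has the orbit $X_n^x=\R G_nv$, and its growth is measured by the norm cocycle $\sigma(G_n,x)=\log(|G_nv|/|v|)$. Suppose that $\mu$ is strongly irreducible and proximal, and write $N(g)=\max\{\|g\|,\|g^{-1}\|\}$. The central limit theorem for $\sigma(G_n,x)$ is due to Le Page \cite{LeP82} when $\log N(g_1)$ has an exponential moment, and to Benoist and Quint \cite{BQ16} when it has a second moment.

Under an exponential moment, Xiao, Grama and Liu \cite[Theorem 2.3]{XGL22} determined the relative error in this theorem. For H\"older functions $\varphi$, uniformly in $x$ and $0\le y=o(\sqrt n)$,
\begin{equation}\label{XGL}
\frac{\E\big[\varphi(X_n^x);\ \pm(\sigma(G_n,x)-n\lambda)\ge\sigma\sqrt n\,y\big]}{1-\Phi(y)}
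=e^{\pm\frac{y^3}{\sqrt n}\zeta(\pm\frac y{\sqrt n})}\Big[\nu(\varphi)+O\Big(\frac{1+y}{\sqrt n}\Big)\Big].
\end{equation}
Here $\lambda$ is the Lyapunov exponent, $\sigma^2$ the asymptotic variance, $\nu$ the stationary measure and $\zeta$ the Cram\'er series. Moderate deviations of the operator norm were studied under the same assumption in \cite{XGL21}.

Without an exponential moment, most results concern either the absolute error, as in the Berry--Esseen bounds of \cite{CDMP23,CSXZ26}, or the logarithm of the deviation probabilities \cite{CDM17}. The closest results on the relative error are those of Jirak \cite{Jir26}, who treats general weakly dependent sequences and applies his theorems to $G_n$. He obtains the normal approximation with relative error $O((1+y^3)/\sqrt n)$ in the following zones:
\begin{itemize}
\item $y\le c\sqrt{\log n}$ with $c^2<p-3$, under a moment of order $p\ge4$ \cite[Theorem 2.9]{Jir26};
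\item $y\le n^{\alpha/(20+2\alpha)-\epsilon}$, under a stretched exponential moment of order $\alpha\in(0,1)$ \cite[Theorem 2.7]{Jir26}.
\end{itemize}
For independent summands the normal approximation, with Cram\'er's correction where it is needed, holds in the larger zones $y\le\sqrt{(p-2)\log n}$ and $y\le cn^{\alpha/(4-2\alpha)}$. This goes back to Linnik, Petrov, A.~V.~Nagaev, S.~V.~Nagaev and others; see \cite{IL71,Pet75,Nag69,Nag79,Sla78,Roz93}.

Our first objective is to replace the exponential moment in \eqref{XGL} by the exact condition. Theorem \ref{main} bounds the error by an explicit functional $L_n^\pm(y)$, which measures the effect of a single large matrix. The upper-tail expansion holds at the level $y_n$ if and only if $L_n^+(y_n)\to0$. No regularity of the tail of $\mu$ is assumed.

Our second objective is to identify the zones. We reach both zones of the independent case, with necessary and sufficient conditions (Theorems \ref{logzone} and \ref{linnik}). For $\alpha=1/2$, for instance, the exponent $1/42$ above becomes $1/6$. For Weibull tails we also find the constant at which the upper-tail expansion breaks down.

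Our third objective is the lower tail of $\log\|G_n\|$. In $SL(d,\R)$ the increments of this process can have heavy tails on both sides, since one large matrix can cancel another. Nevertheless, Theorem \ref{lower} shows that a moment of order $p>3$ suffices in the whole range $y=o(\sqrt n)$.

We do not treat the positive matrices that are also covered in \cite{XGL22}. For the lower tail of the cocycle, our condition is shown to be necessary only on the scale of Theorem \ref{linnik}.

\subsection{Key ideas of the approach}

The proof of \eqref{XGL} uses the transfer operator on H\"older functions on the projective space. This operator need not be bounded under our assumptions. We use instead Gou\"ezel's pivoting technique \cite{Gou22}, which P\'eneau \cite{Pen24} adapted to matrices in order to group the factors into aligned words without any moment assumption. The algorithm of Section \ref{sec:ren} is a variant of theirs. We insert a marker after each pivot, so that the word $g_1,\dots,g_n$ factorises exactly, at every finite horizon, into pieces subject to no mutual constraint. Each piece contracts a fixed subset of the projective space with bounded distortion, however large its norm is.

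The Laplace transform of the cocycle then solves an operator renewal equation, in the spirit of \cite{Sar02}. We truncate and change the measure as in the independent case \cite{Pet75,Nag79}, and we control the large matrices by log-concavity of the main term. Cancellations of unbounded size occur only inside the pieces. In $SL(d,\R)$ each piece has norm at least $1$, which explains Theorem \ref{lower}.

\section{Main results}
\subsection{Notation and conditions}

We use the Euclidean norm, and the distance $\dd(x,x')=|\sin\angle(x,x')|$ on $\mathbb P^{d-1}$. Inside norms and scalar products a line is represented by a unit vector. We fix any $\gamma\in(0,1]$ and write $\mathcal B_\gamma$ for the space of $\gamma$-H\"older functions, with norm $\|\varphi\|_\gamma=\|\varphi\|_\infty+[\varphi]_\gamma$. The standard normal distribution function and density are $\Phi$ and $\phi$. We put $t_+=\max\{t,0\}$. The constants $c,C>0$ may change from line to line.

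\medskip\noindent\textbf{A1.} $\E(\log N(g_1))^p<\infty$ for some $p>2$.

\smallskip\noindent\textbf{A2.} The closed semigroup generated by the support of $\mu$ preserves no finite union of nonzero proper subspaces, and contains a matrix with a simple dominant eigenvalue.
\medskip

Under these conditions $(\sigma(G_n,x)-n\lambda)/\sqrt n$ converges in law to a centred normal variable with variance $\sigma^2>0$ \cite[Theorem 1.1]{BQ16}. Fix $q\in(2,p)$ and put $k=\lceil q\rceil-1$. We shall see that, for $1\le j\le k$, the $j$-th cumulant of $\sigma(G_n,x)$ is $n\gamma_j+O(1)$, with $\gamma_1=\lambda$ and $\gamma_2=\sigma^2$. Set $\Lambda_0(s)=\sum_{j=1}^k\gamma_js^j/j!$, and let $s(t)$ be the small root of $\Lambda_0'(s)=\lambda+\sigma t$. The truncated Cram\'er series is the polynomial $\zeta(t)=\gamma_3/(6\sigma^3)+\cdots$ of degree at most $k-3$ defined by
\begin{equation}\label{zeta}
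s(t)(\lambda+\sigma t)-\Lambda_0(s(t))=\tfrac12t^2-t^3\zeta(t)+O(|t|^{k+1}).
\end{equation}
It is zero when $k=2$. The main terms of the expansions are
\[
T_n^\pm(y)=(1-\Phi(y))\exp\Big(\pm\frac{y_+^3}{\sqrt n}\,\zeta\Big(\pm\frac{y_+}{\sqrt n}\Big)\Big),\qquad y\in\R .
\]
Let $\xi^\pm(g)=\log\|g^{\pm1}\|$ and $\xi^\pm=\xi^\pm(g_1)$. For $y\ge0$ define
\begin{equation}\label{defL}
h=\frac{\sqrt n}{1+y},\qquad \Delta_n(y)=\frac1h+\frac n{h^q},\qquad
L_n^\pm(y)=\frac n{T_n^\pm(y)}\,\E\Big[T_n^\pm\Big(y-\frac{\xi^\pm}{\sigma\sqrt n}\Big);\ \xi^\pm>h\Big].
\end{equation}
Throughout, $Z_n$ stands for either $\sigma(G_n,x)$ or $\log\|G_n\|$, and
\[
\mathcal R_n^\pm(\varphi,x,y)=\frac1{T_n^\pm(y)}\,\E\big[\varphi(X_n^x);\ \pm(Z_n-n\lambda)\ge\sigma\sqrt n\,y\big].
\]
The proofs allow $Z_n$ to be changed by a bounded quantity, so they also cover any other norm on $\R^d$.

\subsection{Moderate deviation expansions}

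\begin{theorem}\label{main}
Assume \textbf{A1} and \textbf{A2}. There are $c,C>0$ such that, for all large $n$, all $y\ge0$ with $1+y\le n^{1/2-1/q}$, all $x\in\mathbb P^{d-1}$ and all $\varphi\in\mathcal B_\gamma$,
\begin{align}
|\mathcal R_n^\pm(\varphi,x,y)-\nu(\varphi)|&\le C\|\varphi\|_\gamma\Big(\Delta_n(y)+L_n^\pm(y)\,e^{CL_n^\pm(y)}\Big),\label{upper}\\
\mathcal R_n^+(\one,x,y)-1&\ge cL_n^+(y)-C\Delta_n(y).\label{converse}
\end{align}
In particular, if $0\le y_n=o(n^{1/2-1/q})$, then
\[
\mathcal R_n^+(\one,x,y_n)\to1\quad\Longleftrightarrow\quad L_n^+(y_n)\to0 .
\]
In that case $\mathcal R_n^+(\varphi,x,y_n)\to\nu(\varphi)$ uniformly in $x$ and $\|\varphi\|_\gamma\le1$.
\end{theorem}

When $\Delta_n(y)\ll L_n^+(y)\le1$, the relative error in the upper tail is therefore of exact order $L_n^+(y)$.

\subsection{Optimal zones}

\begin{theorem}\label{logzone}
Assume \textbf{A1} and \textbf{A2}, and let $a>0$. The relation
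\[
\Pb(Z_n-n\lambda\ge\sigma\sqrt n\,y)\sim1-\Phi(y)
\]
holds uniformly in $x$ and $0\le y\le a\sqrt{\log n}$ if and only if
\begin{equation}\label{tailcond}
\Pb(\xi^+>t)=o\big(t^{-2-a^2}(\log t)^{(1+a^2)/2}\big),\qquad t\to\infty .
\end{equation}
The same condition on $\xi^-$ is sufficient for the lower tail. In particular, under \textbf{A1} both tails are asymptotically normal for $y\le\sqrt{(p-2)\log n}$.
\end{theorem}

For $\alpha\in(0,1)$ and $\kappa>0$ put
\[
t_n^*(\kappa)=\min_{u>0}\Big(\kappa\sigma^2n\,u^{\alpha-1}+\frac u2\Big)
=(2-\alpha)(2-2\alpha)^{-\frac{1-\alpha}{2-\alpha}}(\kappa\sigma^2n)^{\frac1{2-\alpha}} .
\]
This is the threshold of the independent case \cite{Nag69}.

\begin{theorem}\label{linnik}
Assume \textbf{A1} for every $p$, and \textbf{A2}. Let $\alpha\in(0,1)$ and take $q>1+\frac{2-\alpha}{1-\alpha}$.
\begin{itemize}
\item[\rm(a)] The following statements are equivalent.
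\begin{itemize}
\item[\rm(i)] $\sup_x\E\exp(c|\sigma(g_1,x)|^\alpha)<\infty$ for some $c>0$.
\item[\rm(ii)] For some $a>0$, both expansions \eqref{XGL} hold uniformly in $x$, $\|\varphi\|_\gamma\le1$ and $0\le y\le an^{\alpha/(4-2\alpha)}$.
\end{itemize}
They imply the same expansions for $\log\|G_n\|$.
\item[\rm(b)] Suppose that $-\log\Pb(\xi^+>t)\sim\kappa t^\alpha$. If $a<1$, then
\[
\mathcal R_n^+(\varphi,x,y)=\nu(\varphi)+\|\varphi\|_\gamma\,O\Big(\frac{1+y}{\sqrt n}\Big)
\]
uniformly in $x$ and $0\le\sigma\sqrt n\,y\le at_n^*(\kappa)$. If $a>1$ and $\sigma\sqrt n\,y=at_n^*(\kappa)$, then $\mathcal R_n^+(\one,x,y)\to\infty$.
\end{itemize}
\end{theorem}

\subsection{Lower deviations of the operator norm}

Consider the following condition.

\medskip\noindent\textbf{A3.} There are $\eta,C>0$ such that $\E\|G_n\|^{-\eta}\le C^n$ for all $n\ge1$.
\medskip

Since $\|g\|\ge|\det g|^{1/d}$, it holds as soon as $|\det g_1|$ has a negative moment. In particular it holds for every law on $SL(d,\R)$.

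\begin{theorem}\label{lower}
Assume \textbf{A1}, \textbf{A2} and \textbf{A3}, and let $Z_n=\log\|G_n\|$.
\begin{itemize}
\item[\rm(a)] The bound \eqref{upper} for the lower tail holds with $L_n^-(y)$ replaced by $0$.
\item[\rm(b)] Suppose that $p>3$. There are $s_0,c>0$ such that $\Lambda(s)=\lim_n\frac1n\log\E\|G_n\|^s$ is $C^2$ and strictly convex on $[-s_0,0]$, and the following holds with $\Lambda^*(t)=\max_{-s_0\le s\le0}(st-\Lambda(s))$. Uniformly in $x$, $\varphi\in\mathcal B_\gamma$ and $0\le y\le c\sqrt n$,
\[
\frac{\E\big[\varphi(X_n^x);\ \log\|G_n\|\le n\lambda-\sigma\sqrt n\,y\big]}{\Phi(-y)}
=e^{\frac{y^2}2-n\Lambda^*(\lambda-\frac{\sigma y}{\sqrt n})}\Big[\nu(\varphi)+\|\varphi\|_\gamma\,O\Big(\frac{1+y}{\sqrt n}\Big)\Big].
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{lower} is false for the cocycle. By the Markov property and the case $y=0$ of Theorem \ref{main}, for large $n$ and all $x$ and $t$,
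\begin{equation}\label{firstjump}
\Pb\big(\pm(\sigma(G_n,x)-n\lambda)\ge t\big)\ge\tfrac13\,\Pb\big(\pm(\sigma(g_1,x)-\lambda)\ge t\big).
\end{equation}
Suppose that $\mu$ gives mass of order $j^{-10}$ to $\mathrm{diag}(e^j,e^{-j})$ for each $j\ge1$, and that $x$ is the second axis. Then the lower tail of the cocycle decays only polynomially.
\end{remark}

\section{Renewal structure of the product}\label{sec:ren}

This section uses only condition \textbf{A2}.

\subsection{Alignment}

Choose measurably unit vectors $f(g),u(g)$ with $gf(g)=\|g\|u(g)$, and let $r(g)=\|\wedge^2g\|/\|g\|^2\le1$. The singular value decomposition gives
\begin{equation}\label{sv1}
|gx|\ge\|g\|\,\ip{f(g)}x,\qquad
\dd(gx,u(g))\le\frac{r(g)}{\ip{f(g)}x},\qquad
\dd(gx,gx')\le\frac{r(g)\,\dd(x,x')}{\ip{f(g)}x\,\ip{f(g)}{x'}} .
\end{equation}
If $t=\ip{f(g')}{u(g)}>0$, then $\|g'g\|\ge|g'gf(g)|\ge t\|g'\|\|g\|$. Consequently
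\begin{equation}\label{sv2}
r(g'g)\le\frac{r(g')r(g)}{t^2},\qquad
\dd(u(g'g),u(g'))\le\frac{r(g')}t,\qquad
\dd(f(g'g),f(g))\le\frac{r(g)}t .
\end{equation}
For the second inequality, note that the component of $g'gf(g'g)$ orthogonal to $u(g')$ has norm at most $r(g')\|g'\|\|g\|$. The third follows by transposition. We also use that $x\mapsto\ip vx$ is $2$-Lipschitz for every unit vector $v$.

The following facts hold under \textbf{A2} with no moment assumption \cite[Chapter III]{BL85}. The ratio $r(G_n)$ tends to $0$ almost surely. The lines $X_n^x$ and $\R u(G_n)$ converge in law to $\nu$, and $\R f(G_n)$ converges in law to the stationary measure $\nu^*$ of the transposed matrices. Neither $\nu$ nor $\nu^*$ charges a hyperplane.

Put $\rho=1/100$ and fix $f_0$ in the support of $\nu^*$. By compactness there is $\varepsilon\in(0,1/2)$ such that $\nu$ and $\nu^*$ give mass less than $\rho$ to $\{x:\ip vx\le2\varepsilon\}$ for every unit vector $v$. We use the following terms.
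\begin{itemize}
\item A matrix $g'$ \emph{follows} a line $x$ if $\ip{f(g')}x\ge\varepsilon$. It \emph{follows} a matrix $g$ if it follows $\R u(g)$.
\item A matrix $g$ is \emph{thin} if $r(g)\le\varepsilon^4/8$.
\item A matrix $g$ is \emph{anchored} if $\dd(f(g),f_0)+4r(g)/\varepsilon\le\varepsilon/8$.
\end{itemize}
By the facts above and compactness again, we can fix $m$ such that $\pi_0=\Pb(G_m\text{ is anchored})>0$ and, for every unit vector $v$,
\begin{equation}\label{schottky}
\Pb(\ip{f(G_m)}v<2\varepsilon)\le\rho,\qquad
\Pb(\ip{u(G_m)}v<2\varepsilon)\le\rho,\qquad
\Pb(G_m\text{ is not thin})\le\rho .
\end{equation}
Let $\mathcal C=\{x:\ip{f_0}x\ge\varepsilon/2\}$.

\begin{lemma}\label{anchor}
Let $U$ be anchored.
\begin{itemize}
\item[\rm(a)] For $x,x'\in\mathcal C$,
\[
\tfrac\varepsilon4\|U\|\le|Ux|\le\|U\|,\qquad \dd(Ux,Ux')\le\tfrac12\dd(x,x'),\qquad |\sigma(U,x)-\sigma(U,x')|\le C\dd(x,x').
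\]
\item[\rm(b)] If $a$ is thin and follows $U$, then $aU$ is anchored. So is $WaU$, for every $W$ that follows $a$.
\item[\rm(c)] If in addition $\ip{f_0}{u(a)}\ge2\varepsilon$, then $aU\mathcal C\subset\mathcal C$, and every anchored matrix follows $a$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $r(U)\le\varepsilon^2/32$ and $\ip{f(U)}x\ge\varepsilon/4$ on $\mathcal C$. Thus (a) follows from \eqref{sv1}.

For (b), the inequalities \eqref{sv2} give
\[
r(aU)\le\varepsilon^2r(U)/8,\qquad \dd(f(aU),f(U))\le r(U)/\varepsilon,\qquad \dd(u(aU),u(a))\le\varepsilon^3/8 .
\]
Hence $\ip{f(W)}{u(aU)}\ge\varepsilon/2$. A second use of \eqref{sv2} gives $r(WaU)\le r(U)/2$ and $\dd(f(WaU),f(U))\le2r(U)/\varepsilon$. For both $aU$ and $WaU$, the term $4r/\varepsilon$ has decreased by at least as much as $f$ has moved.

For (c), \eqref{sv1} gives $\dd(aUx,u(a))\le4r(aU)/\varepsilon+\varepsilon^3/8\le\varepsilon^3/4$ for $x\in\mathcal C$, so $aUx\in\mathcal C$. An anchored $W$ satisfies $\ip{f(W)}{u(a)}\ge2\varepsilon-\varepsilon/4$.
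\end{proof}

\subsection{The pivoting algorithm}

Fix $x$ and write $n=n_0+3mJ$ with $0\le n_0<3m$. After the first $n_0$ letters, divide the word $g_1,\dots,g_n$ into $J$ \emph{slots}. Each slot consists of three \emph{blocks} of $m$ letters, whose products we denote by $a,c,b$ in order of time. A slot is \emph{marked} if its middle block $c$ is anchored. Each marked slot is followed by a maximal, possibly empty, run of unmarked slots, with product $w$. Let $w_0$ be the product of all the letters before the first marked slot.

The algorithm reads the quadruples $(a,c,b,w)$ in order. It stores the product read so far in the form
\[
U_l\,a_l\,U_{l-1}\cdots U_1\,a_1\,U_0 .
\]
The $a_i$ are first blocks of marked slots, called \emph{pivots}, and $l$ is the \emph{height}. Initially $l=0$ and $U_0=w_0$. On reading $(a,c,b,w)$ we check two conditions.
\begin{itemize}
\item[(P1)] The block $a$ is thin, follows $U_l$, and satisfies $\ip{f_0}{u(a)}\ge2\varepsilon$. If $l=0$, it also follows the line $U_0x$.
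\item[(P2)] The block $b$ is thin and follows $c$, and $w$ follows $b$.
\end{itemize}
If both hold, we put $a_{l+1}=a$ and $U_{l+1}=wbc$, and the height increases by one. Otherwise the step \emph{fails}. We then put $W=wbcaU_l$ and repeat the following operation while $l\ge1$:
\begin{quote}
test whether $W$ follows $a_l$; replace $W$ by $Wa_lU_{l-1}$ and $l$ by $l-1$; stop if the answer to the test was yes.
\end{quote}
Finally we put $U_l=W$. By Lemma \ref{anchor}(b), the matrices $U_1,\dots,U_l$ are always anchored. Note that a pivot is tested only once, when it is removed.

\begin{lemma}\label{height}
The final height $l$ satisfies $\E2^{-l}\le\theta^J$, where $\theta=1-\pi_0/3<1$.
\end{lemma}

\begin{proof}
Condition on the first $n_0$ letters, on all middle blocks, and on the unmarked slots. The blocks $a,b$ of the marked slots are then independent copies of $G_m$. As the algorithm runs, reveal the outcome of each step and every block read, except the current pivots. A pivot is revealed when it is tested.

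The matrices $U_i$ contain no current pivot, and $U_{i-1}$ does not change while $a_i$ is a pivot. By induction, given what has been revealed, the current pivots are independent. Each has the law of $G_m$ conditioned on the event (P1) that it passed, and this event has probability at least $1-4\rho$.

By \eqref{schottky}, a step fails with conditional probability at most $7\rho$. At each test the matrix $W$ has been revealed, so the answer is no with conditional probability at most $\rho/(1-4\rho)\le2\rho$. Given a failure, at least $j\ge1$ pivots are therefore removed with probability at most $(2\rho)^{j-1}$. Thus each step multiplies the conditional expectation of $2^{-l}$ by at most
\[
\frac12+7\rho\sum_{j\ge1}2^j(2\rho)^{j-1}\le\frac23 .
\]
The number of steps is binomial with parameters $J$ and $\pi_0$, and the lemma follows.
\end{proof}

\subsection{Factorisation of words}

We cut the word immediately after each final pivot. The factors are of the following four types, each carrying an \emph{index} $\ell$.
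\begin{itemize}
\item An \emph{uncut word} of index $\ell\ge0$ consists of $n_0$ letters and $\ell$ slots, and has final height $0$.
\item A \emph{first word} of index $\ell\ge0$ is an uncut word of index $\ell$, followed by a block $a$ satisfying (P1).
\item A \emph{last word} of index $\ell\ge1$ consists of two blocks $c,b$ and $\ell-1$ slots. We require that $c$ is anchored and that (P2) holds. We also require that the algorithm, continued from $U=wbc$ placed on top of a pivot, never removes that pivot and ends with no pivot above it.
\item A \emph{piece} of index $\ell\ge1$ is a last word of index $\ell$, followed by a block $a$ satisfying (P1) with respect to the product of that last word.
\end{itemize}
As long as a pivot has not been removed, the run above it involves neither that pivot nor any earlier letter. So the last two types are well defined and do not depend on $x$ or $n_0$. The \emph{probability} of a type and an index is the probability that i.i.d.\ letters, in the appropriate number, form such a word.

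\begin{proposition}\label{factor}
\begin{itemize}
\item[\rm(a)] A word with $J$ slots is either uncut, or is in a unique way the concatenation of a first word, a finite sequence of pieces, and a last word. The indices add up to $J$.
\item[\rm(b)] Each type has probability at most $C\theta^\ell$ at index $\ell$, uniformly in $x$ and $n_0$. Pieces of index $1$ have positive probability.
\item[\rm(c)] Products of pieces and of last words are anchored, and pieces map $\mathcal C$ into $\mathcal C$. If $F$ is the product of a first word, then $Fx\in\mathcal C$. If $G_n=WF$, where $F$ comes from the first word in {\rm(a)}, then
\begin{equation}\label{normapprox}
\big|\log\|G_n\|-\log\|F\|-\sigma(W,Fx)\big|\le\log(4/\varepsilon).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(a) The $i$-th final pivot was added at height $i-1$ and was never removed. Cutting after the final pivots therefore gives factors of the stated types.

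Conversely, run the algorithm on any such concatenation. Every slot containing a cut is marked, so the runs $w$ are the same as in the separate factors. At that slot (P1) holds by the definition of the earlier factor, and (P2) by that of the later one. The run then proceeds as it does in the later factor alone. So the final pivots are exactly the blocks preceding the cuts, which proves uniqueness.

(b) By \eqref{schottky}, first words of index $0$, and last words and pieces of index $1$, have probability at least $\pi_0/2$. By Lemma \ref{height}, the final height is at most $1$ with probability at most $2\theta^J$. This bounds the probability of uncut words. It also bounds that of first words, after appending a last word of index $1$, and that of last words, after prefixing a first word of index $0$. Pieces are no more probable than last words.

(c) The assertions on pieces and last words follow from Lemma \ref{anchor}. By (P1), \eqref{sv1} and \eqref{sv2}, both $Fx$ and $u(F)$ are within $\varepsilon^3/8$ of $u(a)$, where $a$ is the final block of the first word. Hence both lie in $\mathcal C$. The matrix $W$ is anchored, by Lemma \ref{anchor}(b),(c) and backward induction on the pieces. So $\|WF\|/\|F\|$ and $e^{\sigma(W,Fx)}$ both lie between $\varepsilon\|W\|/4$ and $\|W\|$.
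\end{proof}

\section{Berry--Esseen bound under the changed measure}

From now on we assume \textbf{A1} and \textbf{A2}. By linearity we may suppose that $\varphi\ge0$ and $\|\varphi\|_\gamma\le1$. Put $\delta=\min\{1,q-2\}$ and $\beta=(1-q/p)/2$.

\subsection{Renewal operators}

We attach a weight $Y$ to each factor, in terms of its product $W$. For a piece or a last word, $Y$ is the function $\sigma(W,\cdot)$ on $\mathcal C$. For a first or an uncut word, $Y$ is the number $\sigma(W,x)$ if $Z_n=\sigma(G_n,x)$, and the number $\log\|W\|$ if $Z_n=\log\|G_n\|$. Let $S_n$ be the sum of the weights along the orbit of $x$. In the first case $S_n=Z_n$. In the second, \eqref{normapprox} gives $|S_n-Z_n|\le C$.

A \emph{truncation} assigns a value $\chi\in\{0,1\}$ to each factor. We write $\chi_n$ for the product of these values over the factors of $g_1,\dots,g_n$. Fix a sign, a level $h\le\infty$, and a region
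\[
\Omega=\{z\in\mathbb C:\ 0\le\pm\Re z\le s_0,\ |\Im z|\le t_0\}.
\]
Here $t_0$ is a small constant, and $s_0\ge0$ and $1/h$ are small enough. For a factor let
\[
V=1+\sum_i\log N(g_i),\qquad M=\chi\max\Big\{1,\ \sup_{z\in\Omega}\|e^{zY}\|_\infty\Big\},
\]
where the sum runs over its letters. Let $\mathcal A_\ell$ be the event that the letters form a word of a given type and index $\ell$. We call the truncation \emph{admissible} if, for each type and each $\ell$,
\begin{equation}\label{adm}
\chi=0\ \Longrightarrow\ V>h,\qquad\text{and}\qquad \|M\one_{\mathcal A_\ell}\|_{L^{1/\beta}}\le C\theta^{-\beta\ell/4}.
\end{equation}
All estimates below are uniform in $x$, in $\varphi$, and over truncations satisfying \eqref{adm} with a given constant. Since $\|V\|_{L^p}\le C(\ell+1)$ and $2\beta+q/p=1$, H\"older's inequality gives
\begin{equation}\label{moment}
\E\big[V^q(1+M);\ \mathcal A_\ell\big]\le C(\ell+1)^q\theta^{3\beta\ell/4}.
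\end{equation}

Let $\mathcal B$ be the space of $\gamma$-H\"older functions on $\mathcal C$. For $\psi\in\mathcal B$ and $x'\in\mathcal C$ define
\begin{align*}
A_\ell\psi&=\E[\chi e^{zY}\psi(Wx);\ \text{first word of index }\ell],\\
R_\ell\psi(x')&=\E[\chi e^{zY(x')}\psi(Wx');\ \text{piece of index }\ell],\\
B_\ell(x')&=\E[\chi e^{zY(x')}\varphi(Wx');\ \text{last word of index }\ell],\\
E_\ell&=\E[\chi e^{zY}\varphi(Wx);\ \text{uncut word of index }\ell].
\end{align*}
Write $A(\omega)=\sum_\ell\omega^\ell A_\ell$, and similarly for $R$, $B$ and $E$. By Proposition \ref{factor}(a), for fixed $n_0$,
\begin{equation}\label{renewal}
\sum_{J\ge0}\omega^J\,\E[\chi_ne^{zS_n}\varphi(X_n^x)]=E(\omega)+A(\omega)(I-R(\omega))^{-1}B(\omega)
\end{equation}
as power series in $\omega$.

We regard $D=(A_\ell,R_\ell,B_\ell,E_\ell)_\ell$ as an element of the Banach space of such sequences with norm
\[
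\|D\|=\sum_\ell\varrho^\ell\big(\|A_\ell\|+\|R_\ell\|+\|B_\ell\|+|E_\ell|\big).
\]
The constant $\varrho\in(1,\theta^{-\beta/2})$ is fixed in the next lemma. For any $D$ in this space, let $m_J(D)$ be the coefficient of $\omega^J$ on the right of \eqref{renewal}. Let $R^0$ be the value of $(R_\ell)$ for $z=0$ and $\chi=1$.

\begin{lemma}\label{pole}
If $\varrho$ is close enough to $1$, there is an analytic function $\omega(R)$ on a neighbourhood $\mathcal U$ of $R^0$, with $\omega(R^0)=1$ and $|\omega(R)|<\varrho$, such that
\[
m_J(D)=\mathsf a(D)\,\omega(R)^{-J}+\mathsf b_J(D).
\]
The functions $\mathsf a$ and $\varrho^J\mathsf b_J$ are analytic and bounded, uniformly in $J$, on bounded subsets of $\{D:R\in\mathcal U\}$.
\end{lemma}

\begin{proof}
We have $R^0(\omega)\one=P(\omega)\one$, where the coefficients of $P$ are the probabilities of the pieces. Take $z=0$, $\chi=1$ and $\varphi=\one$ in \eqref{renewal}. The left side is $1/(1-\omega)$. On the right, $E$, $A\one$, $B$ and $P$ have non-negative coefficients and converge beyond the unit circle. If $P(1)<1$, the right side would converge at $\omega=1$. If $P(1)>1$, it would diverge at some $\omega<1$. Hence $P(1)=1$.

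The coefficient of $\omega$ in $P$ is positive. So we can choose $\varrho$ such that $1$ is the only zero of $1-P$ in $\{|\omega|\le\varrho\}$, this zero is simple, and $2^{-\gamma}P(\varrho)<1$.

Split $\mathcal B$ into the constants and the functions vanishing at a fixed point of $\mathcal C$. Then $I-R^0(\omega)$ is block triangular, and its first diagonal entry is $1-P(\omega)$. The second diagonal block is invertible for $|\omega|\le\varrho$, because Lemma \ref{anchor}(a) gives
\[
[R^0(\omega)\psi]_\gamma\le2^{-\gamma}P(\varrho)[\psi]_\gamma .
\]
It remains invertible for $R$ near $R^0$. Its Schur complement is a scalar analytic function $\mathsf s(\omega,R)$ with $\mathsf s(\omega,R^0)=1-P(\omega)$, and $\mathsf s(\omega,R)(I-R(\omega))^{-1}$ is analytic and bounded.

By Rouch\'e's theorem, $\mathsf s(\cdot,R)$ has a single simple zero $\omega(R)$ in the disc, and this zero depends analytically on $R$. Now move the contour in Cauchy's formula for $m_J$ to $|\omega|=\varrho$. The residue gives the first term, and the integral gives $\mathsf b_J$.
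\end{proof}

\subsection{The Laplace transform}

\begin{proposition}\label{laplace}
For an admissible truncation, all $n\ge1$ and all $z\in\Omega$,
\begin{equation}\label{lap}
\E[\chi_ne^{zS_n}\varphi(X_n^x)]=K_n(z)\,e^{n\Lambda_\chi(z)} .
\end{equation}
The functions $K_n$ are uniformly bounded and uniformly Lipschitz. The function $\Lambda_\chi$ is real on the real axis and twice differentiable on $\Omega$, and $\Lambda_\chi''$ is uniformly $\delta$-H\"older. For real $s\in\Omega$ and $j=0,1,2$,
\begin{equation}\label{compare}
K_n(s)=\nu(\varphi)+O(|s|+h^{-1}+e^{-cn}),\qquad
\Lambda_\chi^{(j)}(s)=\Lambda_0^{(j)}(s)+O\big((|s|+h^{-1})^{q-j}\big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{anchor}(a), composition with the product of a piece or a last word does not increase H\"older norms. Moreover $\|Y\|_\gamma\le CV$ and $[Y]_\gamma\le C$. Hence, for $z,z'\in\Omega$,
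\[
\chi\|e^{zY}\|_\gamma\le CM,\qquad \chi\|e^{zY}-e^{z'Y}\|_\gamma\le CM\min\{1,|z-z'|V\}.
\]
Together with \eqref{moment}, this shows that $z\mapsto D(z)$ is bounded together with its first two derivatives, and that $D''$ is $\delta$-H\"older.

Let $\widetilde D(z)$ be obtained from $D(z)$ by replacing $\chi e^{zY}$ by $\sum_{i\le k}(zY)^i/i!$. This is a polynomial in $z$ that does not depend on the truncation. Since $k<q\le k+1$, Taylor's formula gives, for $j=0,1,2$,
\[
\chi\Big\|\partial_z^j\Big(e^{zY}-\sum_{i\le k}\frac{(zY)^i}{i!}\Big)\Big\|_\gamma\le CM|z|^{q-j}V^q .
\]
Also $(1-\chi)V^i\le h^{i-q}V^q$ for $i\le k$, by \eqref{adm}. Thus \eqref{moment} gives
\begin{equation}\label{data}
\|D^{(j)}(z)-\widetilde D^{(j)}(z)\|\le C(|z|+h^{-1})^{q-j},\qquad j=0,1,2 .
\end{equation}

In particular $R(z)\in\mathcal U$, and Lemma \ref{pole} gives \eqref{lap} with
\[
\Lambda_\chi=-\frac{\log\omega(R)}{3m},\qquad K_n=e^{-n_0\Lambda_\chi}\big(\mathsf a(D)+\omega(R)^J\mathsf b_J(D)\big).
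\]
Their regularity follows from Cauchy's estimates and the chain rule. For real $z$ the zero $\omega(R)$ is real, by uniqueness.

For $z=0$ and $\chi=1$, Lemma \ref{pole} shows that $\E\varphi(X_n^x)$ converges exponentially fast along each residue class modulo $3m$. The limit is $\nu(\varphi)$. Comparing $D(s)$ with $\widetilde D(0)$ gives the first part of \eqref{compare}.

Let $\widetilde\Lambda$ be defined from $\widetilde D$ as $\Lambda_\chi$ is from $D$. It is analytic near $0$ and vanishes at $0$. By \eqref{data} and the chain rule, the second part of \eqref{compare} holds with $\widetilde\Lambda$ in place of $\Lambda_0$. It remains to see that $\Lambda_0$ is the Taylor polynomial of order $k$ of $\widetilde\Lambda$.

Take $\chi=1$, $s_0=0$, $h=\infty$, $\varphi=\one$ and $Z_n=\sigma(G_n,x)$, which is admissible. By \eqref{moment}, $t\mapsto D(it)$ is $C^k$, and its Taylor polynomial is $\widetilde D(it)$. Take logarithms in \eqref{lap} and differentiate at $0$. The $j$-th cumulant of $\sigma(G_n,x)$ is then $n\widetilde\Lambda^{(j)}(0)+O(1)$ for $j\le k$. So the numbers $\gamma_j=\widetilde\Lambda^{(j)}(0)$ exist, as announced. Finally, \eqref{lap} at $z=it/\sqrt n$ gives a central limit theorem with mean $\gamma_1$ and variance $\gamma_2$. Hence $\gamma_1=\lambda$ and $\gamma_2=\sigma^2$.
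\end{proof}

\subsection{Tail estimates}

For real $s\in\Omega$ put $\sigma_s^2=\Lambda_\chi''(s)$, which lies in $[\sigma^2/2,2\sigma^2]$. For $\tau\ge0$ and $v\in\R$ put
\[
\Psi(\tau,v)=\int_0^\infty e^{-\tau u}\phi(u+v)\,du .
\]
Then $\Psi(\tau,0)=e^{\tau^2/2}(1-\Phi(\tau))$, and
\begin{equation}\label{psi}
\Psi+|\partial_v\Psi|\le\frac C{1+\tau},\qquad |\partial_\tau\Psi(\tau,0)|\le\frac C{(1+\tau)^2},\qquad \Psi\ge\frac c{1+\tau}\ \text{ for bounded }v .
\end{equation}

\begin{proposition}\label{BE}
For an admissible truncation, real $s\in\Omega$ and $n\ge1$, the function
\[
F_n(u)=e^{-n\Lambda_\chi(s)}\,\E\big[\chi_ne^{sS_n}\varphi(X_n^x);\ S_n\le n\Lambda_\chi'(s)+u\sigma_s\sqrt n\big]
\]
satisfies $\sup_u|F_n(u)-K_n(s)\Phi(u)|\le Cn^{-\delta/2}$. Consequently, uniformly in $b\in\R$,
\begin{equation}\label{tail}
\E\big[\chi_n\varphi(X_n^x);\ \pm(S_n-b)\ge0\big]=e^{n\Lambda_\chi(s)-sb}\big[K_n(s)\Psi(\tau,v)+O(n^{-\delta/2})\big],
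\end{equation}
where $\tau=|s|\sigma_s\sqrt n$ and $v=\pm(b-n\Lambda_\chi'(s))/(\sigma_s\sqrt n)$.
\end{proposition}

\begin{proof}
With $z=it/(\sigma_s\sqrt n)$, the Fourier--Stieltjes transform of $F_n$ at $t$ is
\[
K_n(s+z)\exp\big(n[\Lambda_\chi(s+z)-\Lambda_\chi(s)-z\Lambda_\chi'(s)]\big).
\]
The exponent is $-t^2/2+O(|t|^{2+\delta}n^{-\delta/2})$. For $|t|\le c\sqrt n$, the transform therefore differs from $K_n(s)e^{-t^2/2}$ by at most $C(|t|+|t|^{2+\delta})n^{-\delta/2}e^{-t^2/4}$. Esseen's smoothing inequality \cite[Chapter V]{Pet75} gives the first assertion.

To get \eqref{tail}, write its left side as an integral against $dF_n$ over a half-line. After the factor $e^{n\Lambda_\chi(s)-sb}$ is removed, the integrand is monotone and bounded by $1$. An integration by parts completes the proof.
\end{proof}

\section{Proof of the moderate deviation expansions}

In this section $n$ is large, $1\le1+y\le n^{1/2-1/q}$, and $h$ is given by \eqref{defL}. Thus
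\begin{equation}\label{zone}
n^{1/q}\le h\le\sqrt n,\qquad h^{-\delta}+(1+y)n^{-\delta/2}\le2\Delta_n(y),\qquad (1+y)n^{-\delta/2}=o(1).
\end{equation}
We fix a sign and write $T=T_n^\pm$, $L=L_n^\pm(y)$ and $\xi=\xi^\pm$.

\subsection{The truncated product}

\begin{proposition}\label{trunc}
For a truncation that is admissible at level $h$ with $s_0=2/(\sigma h)$,
\[
\E\big[\chi_n\varphi(X_n^x);\ \pm(Z_n-n\lambda)\ge\sigma\sqrt n\,y\big]=T(y)\big[\nu(\varphi)+O(\Delta_n(y))\big].
\]
\end{proposition}

\begin{proof}
For later use, consider any $y'\in[0,y]$, and put
\begin{equation}\label{choice}
s=s(\pm y'/\sqrt n),\qquad b=n\lambda\pm\sigma\sqrt n\,y' .
\end{equation}
Then $s\in\Omega$. By \eqref{zeta} and \eqref{compare},
\begin{equation}\label{saddle}
e^{n\Lambda_\chi(s)-sb}\,\Psi(y',0)=T(y')\big(1+O(nh^{-q})\big)\asymp T(y'),
\end{equation}
and the parameters in \eqref{tail} satisfy
\begin{equation}\label{params}
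\tau=y'\big(1+O(h^{-\delta})\big),\qquad v=O(\sqrt n\,h^{1-q})=O(nh^{-q}).
\end{equation}
Now take $y'=y$. By \eqref{psi} and \eqref{zone}, the bracket in \eqref{tail} is $\Psi(y,0)[\nu(\varphi)+O(\Delta_n(y))]$. This proves the claim with $S_n$ in place of $Z_n$.

Replacing $b$ by $b+O(1)$ multiplies $e^{-sb}$ by $1+O(1/h)$ and changes $v$ by $O(n^{-1/2})$. Since $\varphi\ge0$ and $|Z_n-S_n|\le C$, the claim for $Z_n$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Call a letter $g$ \emph{big} if $\xi^\pm(g)>h$, and let $\chi$ be the indicator that a word has no big letter. We have $M\le\chi\prod_i\exp(s_0\xi^\pm(g_i)_+)$, and
\[
\E[e^{s_0\xi_+/\beta};\ \xi\le h]\le1+C/h
\]
for $s_0=2/(\sigma h)$. So this truncation is admissible, and Proposition \ref{trunc} deals with the event that there is no big letter.

On $[0,\infty)$, the second derivative of $\log(1-\Phi)$ is at most $-2/\pi$. The second derivative of the Cram\'er correction is $O(y/\sqrt n)=o(1)$ on $[0,y]$. Hence $T$ is log-concave and decreasing on $(-\infty,y]$, and
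\begin{equation}\label{logder}
(1-o(1))\,y'\le-(\log T)'(y')\le(1+o(1))\,y'+1,\qquad 0\le y'\le y .
\end{equation}
For $u\ge0$ put $Q(u)=T(y-u/(\sigma\sqrt n))/T(y)$, so that $L=n\E[Q(\xi);\xi>h]$. Since $\log Q$ is concave and vanishes at $0$,
\begin{equation}\label{Q}
Q(u+u')\le Q(u)Q(u'),\qquad Q(u)\le\min\{e^{Cu/h},1/T(y)\}.
\end{equation}

\emph{Upper bound for the big letters.} First let $Z_n=\sigma(G_n,x)$. Fix the positions and the values of $j\ge1$ big letters, and let $U$ be the sum of their values of $\xi^\pm$. They divide the rest of the word into $j+1$ segments. Let $\Sigma$ be the sum of the increments of the cocycle over these segments, and let $n'\ge0$ be the length of the last segment. The tail event implies
\begin{equation}\label{event}
\pm(\Sigma-n\lambda)\ge\sigma\sqrt n\,y',\qquad\text{where } y'=y-\frac U{\sigma\sqrt n}.
\end{equation}
We claim that the probability that \eqref{event} holds and the segments contain no big letter is at most
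\begin{equation}\label{claim}
C^{j+1}\sqrt{\frac n{n'+1}}\;T(y').
\end{equation}

For $y'<0$ this is clear, since $T(y')\ge1/2$. Otherwise choose $s$ and $b$ as in \eqref{choice}. Apply \eqref{tail} with $\varphi=\one$ to the last segment, conditionally on everything before it. By \eqref{psi} and \eqref{zone}, the bracket is at most
\[
\frac C{1+y'\sqrt{n'/n}}+Cn'^{-\delta/2}\le\frac C{1+y'}\sqrt{\frac n{n'+1}} .
\]
If $n'=0$, Markov's inequality gives the same final bound. What remains is the expectation of $e^{s\,\cdot}$ of the increments over the other segments. We bound it by \eqref{lap}, one segment at a time, using the uniformity in the starting point. The total is at most
\[
C^{j+1}e^{(n-j)\Lambda_\chi(s)-sb}\,\frac1{1+y'}\sqrt{\frac n{n'+1}} ,
\]
and \eqref{claim} follows from \eqref{saddle}.

By \eqref{Q}, the integral of $T(y')$ over the $j$ big letters is at most $T(y)(L/n)^j$. For each $n'$ there are at most $n^{j-1}/(j-1)!$ choices of positions, and $\sum_{n'<n}\sqrt{n/(n'+1)}\le2n$. So the words with a big letter contribute at most
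\[
T(y)\sum_{j\ge1}\frac{2C^{j+1}L^j}{(j-1)!}=2C^2Le^{CL}\,T(y).
\]

For the operator norm we use
\[
\sigma(G_n,x)\le\log\|G_n\|\le\max_i\sigma(G_n,\R e_i)+\log\sqrt d ,
\]
where $(e_i)$ is the standard basis. A bounded shift of $b$ changes \eqref{claim} only by a bounded factor. This proves \eqref{upper}.

\emph{Lower bound for the upper tail.} Take the sign $+$ and $\varphi=\one$. It suffices to show that the words with exactly one big letter contribute at least $cLT(y)$. Since $\log\|G_n\|\ge\sigma(G_n,x)$, we need only treat the cocycle.

There is a constant $C_1$ with the following property. For every matrix $g$ and every line $x'$, with probability at least $1/2$,
\begin{equation}\label{block}
\sigma(gG_m,x')\ge\log\|g\|-C_1\qquad\text{and}\qquad\max_{i\le m}\log N(g_i)\le C_1 .
\end{equation}
Indeed, by \eqref{schottky}, with probability at least $1-3\rho$ the block $G_m$ is thin, follows $x'$, and is followed by $g$. Then $\ip{f(g)}{G_mx'}\ge\varepsilon/2$ by \eqref{sv1}. It remains to exclude an event of probability $\rho$ on which the letters are not bounded.

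Fix a position $i\in[n/3,2n/3]$ and condition on $g_i=g$, where $u=\log\|g\|>h$. Put $y'=(y-u/(\sigma\sqrt n))_+$ and choose $s,b$ as in \eqref{choice}. Let $S'$ be the increment of the cocycle over the first $n_1=i-1-m$ letters, and $S''$ the increment over the last $n_2=n-i$ letters. We impose three conditions in turn.
\begin{enumerate}
\item The first $n_1$ letters are not big, and $|S'-n_1\Lambda_\chi'(s)|\le\sigma_s\sqrt{n_1}$. By Proposition \ref{BE}, the expectation of $e^{sS'}$ on this event is at least $ce^{n_1\Lambda_\chi(s)}$.
\item The next $m$ letters satisfy \eqref{block} with $x'=X_{n_1}^x$. In particular they are not big. This has conditional probability at least $1/2$.
\item The last $n_2$ letters are not big, and $S''\ge b+C_1-S'$. The corresponding $v$ in \eqref{tail} is bounded, by \eqref{params} and the first condition. By \eqref{psi} and \eqref{zone}, the conditional probability is at least $ce^{n_2\Lambda_\chi(s)-s(b-S')}/(1+y')$.
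\end{enumerate}
Together these conditions imply $\sigma(G_n,x)\ge b+u\ge n\lambda+\sigma\sqrt n\,y$. By \eqref{saddle}, they hold with probability at least $cT(y')\ge\frac c2T(y)Q(u)$. The events for different $i$ are disjoint. Integrating over $g$ and summing over $i$ gives $cLT(y)$, which proves \eqref{converse}.

The last assertions of the theorem follow because $\Delta_n(y_n)\to0$. \qed

\section{Proofs of the optimal zones and of the lower deviations}

\subsection{Proof of Theorem \ref{logzone}}

Let $y_n=a\sqrt{\log n}$. Uniformly for $y\le y_n$ we have $\Delta_n(y)\to0$ and $T_n^\pm(y)\sim1-\Phi(y)$. Also $T_n^\pm(y_n)\asymp n^{-a^2/2}/y_n$. Hence \eqref{tailcond} is equivalent to
\begin{equation}\label{tail2}
n\,\Pb(\xi^+>\epsilon\sqrt n\,y_n)=o(T_n^+(y_n)),
\end{equation}
for one, and then for every, $\epsilon>0$.

If the normal approximation holds, then $L_n^+(y_n)\to0$ by \eqref{converse}. Since $T_n^+\ge1/2$ on $(-\infty,0]$, this gives \eqref{tail2} with $\epsilon=\sigma$.

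Conversely, assume \eqref{tail2}, and split the expectation defining $L_n^+(y)$ at $\epsilon\sqrt n\,y_n$. Above this value, the bound $Q\le1/T_n^+(y_n)$ gives a contribution $o(1)$. Below it, \eqref{Q} gives $Q\le n^{C\epsilon}$, while
\[
n\Pb(\xi^+>h)\le Cn^{1-p/2}(1+y_n)^p .
\]
For small $\epsilon$ this contribution is also $o(1)$, and \eqref{upper} applies. The same proof works for $\xi^-$. Finally, \textbf{A1} gives $\Pb(\xi^\pm>t)=o(t^{-p})$, which implies \eqref{tailcond} for $a^2=p-2$. \qed

\subsection{Proof of Theorem \ref{linnik}}

In the zones considered, $h\ge cn^{(1-\alpha)/(2-\alpha)}$. By the choice of $q$, we have $\Delta_n(y)=O((1+y)/\sqrt n)$. Put $t=\sigma\sqrt n\,y$.

\emph{The upper tail.} Let $t\le at_n^*(\kappa)$ with $a<1$. The definition of $t_n^*$ gives $(2tu-u^2)/(2\sigma^2n)\le a\kappa u^\alpha$ for all $u>0$. Applying this to $\min\{u,t\}$, we get
\[
\frac{t^2-(t-u)_+^2}{2\sigma^2n}\le a\kappa u^\alpha .
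\]
Integrate \eqref{logder}, and use $\min\{u,t\}/\sqrt n\le u^\alpha t^{1-\alpha}/\sqrt n=o(u^\alpha)$. This gives $Q(u)\le2\exp((a+o(1))\kappa u^\alpha)$, uniformly in $u$.

Suppose that $\E\exp(\kappa'(\xi^+)_+^\alpha)<\infty$ for all $\kappa'<\kappa$. Then $L_n^+(y)\le Cne^{-ch^\alpha}$, and \eqref{upper} gives the upper-tail expansion. This proves the first part of (b). It also proves the upper-tail part of (i)$\Rightarrow$(ii), since $\|g\|\le\sqrt d\max_i|ge_i|$.

Now let $t=at_n^*(\kappa)$ with $a>1$, and let $u$ be the minimiser in the definition of $t_n^*$. Then $h<u<t$ and $u\asymp t$. By \eqref{logder},
\[
\log Q(u)\ge(1-o(1))\frac{2tu-u^2}{2\sigma^2n}\ge(\kappa+c)u^\alpha .
\]
So $L_n^+(y)\ge nQ(u)\Pb(\xi^+>u)\to\infty$, and \eqref{converse} completes the proof of (b).

\emph{The lower tail in {\rm(i)}$\Rightarrow${\rm(ii)}.} Here we truncate factors instead of letters. For a factor with product $W$, let $\Gamma=(-\log\|W\|)_+$ if it is a piece or a last word, and $\Gamma=(-\sigma(W,x))_+$ otherwise. In all cases $\Gamma^\alpha\le\sum_i|\sigma(g_i,X_{i-1}^x)|^\alpha$, where the letters of the factor are numbered from $1$. By (i), the Markov property and Jensen's inequality, for small $c_2>0$,
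\begin{equation}\label{gamma}
\E\big[e^{c_2\Gamma^\alpha};\ \mathcal A_\ell\big]\le e^{Cc_2(\ell+1)} .
\end{equation}

Put $H=c_1h^{1/(1-\alpha)}$, which exceeds $h$ for large $n$, and let $\chi=\one_{\{\Gamma\le H\}}$. For $s_0=2/(\sigma h)$, Lemma \ref{anchor}(a) gives
\[
M\le C\chi e^{s_0\Gamma}\le C\exp(2c_1^{1-\alpha}\Gamma^\alpha/\sigma).
\]
By \eqref{gamma}, the truncation is admissible if $c_1$ is a small enough constant. So Proposition \ref{trunc} applies.

To bound $\Pb(\chi_n=0)$, sum over the type, the position and the index of a factor with $\Gamma>H$. The Cauchy--Schwarz inequality, Proposition \ref{factor}(b) and \eqref{gamma} give
\[
\Pb(\chi_n=0)\le Cn\sum_\ell\theta^{\ell/2}e^{Cc_2\ell}e^{-c_2H^\alpha/2}\le Cne^{-cH^\alpha}.
\]
For $y\le an^{\alpha/(4-2\alpha)}$ we have
\[
H^\alpha\ge c\,a^{-\alpha/(1-\alpha)}n^{\alpha/(2-\alpha)},\qquad T_n^-(y)\ge c\exp(-a^2n^{\alpha/(2-\alpha)}).
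\]
If $a$ is small, then $\Pb(\chi_n=0)=O(T_n^-(y)/\sqrt n)$. This proves (ii), for both choices of $Z_n$.

\emph{Proof of {\rm(ii)}$\Rightarrow${\rm(i)}.} Take $y=an^{\alpha/(4-2\alpha)}$, so that $t=a\sigma n^{1/(2-\alpha)}$ and $y^2\asymp t^\alpha$. By \eqref{firstjump} and (ii),
\[
\sup_x\Pb(|\sigma(g_1,x)-\lambda|\ge t)\le Ce^{-y^2/4}\le Ce^{-ct^\alpha}.
\]
The ratio of consecutive values of $t$ tends to $1$, so (i) follows. \qed

\subsection{Proof of Theorem \ref{lower}}

Take $Z_n=\log\|G_n\|$, the sign $-$, and $\chi=1$. By Lemma \ref{anchor}(a), every weight satisfies $Y\ge\log\|W\|-C$, where $W$ is the product of the factor. So $M\le C\max\{1,\|W\|^{-s_0}\}$. By \textbf{A3} and Jensen's inequality,
\[
\|M\one_{\mathcal A_\ell}\|_{L^{1/\beta}}\le Ce^{Cs_0\ell}
\]
for $s_0\le\beta\eta$. Hence $\chi=1$ is admissible for a small constant $s_0>0$ and every $h\le\infty$. Part (a) is then Proposition \ref{trunc}.

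For (b), choose $q\in(3,p)$, so that $\delta=1$, and take $h=\infty$. For $\varphi=\one$ we have $1/2\le K_n(s)\le C$ when $n$ is large and $s_0$ is small. Since $|S_n-Z_n|\le C$, \eqref{lap} shows that $\Lambda=\Lambda_\chi$ on $[-s_0,0]$. Thus $\Lambda''$ is Lipschitz and positive there, with $\Lambda'(0)=\lambda$ and $\Lambda''(0)=\sigma^2$.

For $0\le y\le c\sqrt n$, let $s\in[-s_0,0]$ solve $\Lambda'(s)=\lambda-\sigma y/\sqrt n$. Apply \eqref{tail} with $b=n\Lambda'(s)+O(1)$, where the bounded shift accounts for the difference between $S_n$ and $Z_n$. Then
\[
n\Lambda(s)-sb=-n\Lambda^*\Big(\lambda-\frac{\sigma y}{\sqrt n}\Big)+O\Big(\frac y{\sqrt n}\Big),\qquad
\tau=y\Big(1+O\Big(\frac y{\sqrt n}\Big)\Big),\qquad v=O\Big(\frac1{\sqrt n}\Big).
\]
By \eqref{compare} and \eqref{psi}, the bracket in \eqref{tail} equals
\[
e^{y^2/2}\Phi(-y)\Big[\nu(\varphi)+O\Big(\frac{1+y}{\sqrt n}\Big)\Big].
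\]
This proves (b). \qed

\end{document}
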